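\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\def\Z{\mathbb Z}
\def\sm{\smallsetminus}
\def\cD{\mathcal D}\def\cL{\mathcal L}\def\cM{\mathcal M}
\def\cU{\mathcal U}\def\cX{\mathcal X}
\DeclareMathOperator\Wh{Wh}

\begin{document}

\title{Flat discs in Casson towers of height three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Casson tower of height 3 contains a flat disc bounded by its attaching circle if each top stage disc has one double point, with no restriction on the two lower stages. The version for towers embedded in a 4-manifold contains the height 4 theorem of Cha and Powell. We also treat some towers with two double points in a top stage disc. As applications, we freely slice a family of Whitehead doubles which lie outside the scope of the Freedman-Teichner theorem, and we show that a knot proposed by Cha and Powell as a possible counterexample to the homotopy ribbon slice conjecture is homotopy ribbon. The case of an arbitrary tower of height 3 is not settled.
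\end{abstract}

\maketitle

\section{Introduction}

This paper gives disc embedding theorems for Casson towers of height 3, and applies them and their proofs to links and knots.

A Casson tower $T$ is built from layers of thickened immersed discs, each layer killing the double point loops of the one below~\cite{Cas}. It has a framed attaching circle $C(T)$, and one asks how many layers are needed before $C(T)$ bounds a flat disc in~$T$. Freedman showed that six suffice~\cite{F82}, Gompf and Singh that five do~\cite{GSi}, and Cha and Powell that four do~\cite[Theorem~A]{CP}. Two do not, because the link associated to the simplest tower of height~2 is the Whitehead double of the Hopf link, which is not slice (see e.g.~\cite{CFT}).

In height 3 a disc is known to exist in the tower with one double point in each stage, by work of Freedman~\cite{F88}; see \cite[Footnote~1]{CP}. That argument uses $\pi_1(T)\cong\Z$. Boundary connected sums allow one to vary the first stage, but not the higher ones. Cha and Powell also have a height 3 theorem \cite[Theorem~B]{CP}, which requires a certain group to be good. For a tower on its own, that group is nonabelian and free. A recent preprint announces that such groups are not good~\cite{OAI}. The proofs below use neither that preprint nor any good group other than the trivial one.

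\subsection{Casson towers of height three}

Our first result allows arbitrary branching in both of the lower stages.

\begin{theoremalpha}\label{thm:A}
Let $T$ be a Casson tower of height~$3$. Suppose that each second stage handle $P$ satisfies one of the following.
\begin{enumerate}
\item Every third stage handle attached to $P$ has one self-plumbing.
\item $P$ has one self-plumbing, and the third stage handle attached to it has two, of opposite signs.
\end{enumerate}
Then $C(T)$ bounds a flat disc in $T$, as a framed manifold.
\end{theoremalpha}

Case (1) is an instance of a theorem on embedded towers.

\begin{theoremalpha}\label{thm:B}
Let $T$ be a disjoint union of Casson towers of height~$3$ in a $4$-manifold $W$, with attaching regions in $\partial W$. Let $W'$ be the closure of the complement of the first stages. Suppose that for each third stage handle $Q$ there is an element $g_Q\in\pi_1(W')$ such that every double point loop of $Q$ represents $1$, $g_Q$ or~$g_Q^{-1}$. Then the framed link $C(T)$ bounds disjoint flat discs in~$W$.
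\end{theoremalpha}

The elements $g_Q$ may generate any group. Taking $W$ to be a tower of height~4, distorted or not, and all $g_Q=1$, recovers \cite[Theorem~A]{CP}. Theorem~\ref{thm:B} shows moreover that a tower of height~4 still contains a disc after one fourth stage handle has been deleted from \emph{every} third stage handle.

When case (1) holds throughout, the link associated to $T$ was already known to be slice, by Freedman and Teichner~\cite{FT}. That produces a disc in some manifold homotopy equivalent to~$T$. Since $\pi_1(T)$ is free, the $s$-cobordism theorem is not available to identify this manifold with~$T$. Theorem~\ref{thm:A} finds the disc in the tower itself.

\subsection{Applications to slicing links and knots}

Write $\Wh(L)$ for an untwisted Whitehead double of a link $L$, with any choice of clasp signs. A link is \emph{freely slice} if it bounds disjoint flat discs in $D^4$ whose complement has fundamental group freely generated by meridians. It is conjectured that $\Wh(L)$ is freely slice whenever $L$ is homotopically trivial; see \cite[Conjecture~1.1]{CP}. Freedman and Teichner proved this when $L$ is \emph{homotopically trivial}$^+$, meaning that it stays homotopically trivial when a parallel copy of any one component is added~\cite{FT}. Cha, Kim and Powell extended their theorem to other boundary links, and asked whether the extension slices any further Whitehead doubles \cite[Section~7]{CKP}.

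Let $L_k$ be obtained from the Hopf link by replacing one component with the Whitehead doubles of $k\ge1$ untwisted parallel copies, and the other with two untwisted parallel copies. Thus $L_1$ is the Whitehead link with a parallel copy of one component added. It is the standard example of a link which is homotopically trivial but not homotopically trivial$^+$ (see \cite[Section~3]{FK}), and every $L_k$ has the same two properties.

\begin{theoremalpha}\label{thm:C}
For every $k\geq 1$ and all choices of clasp signs, $\Wh(L_k)$ is freely slice.
\end{theoremalpha}

As far as we know, these are the first freely slice Whitehead doubles of links that are not homotopically trivial$^+$. By the symmetry of the Whitehead link, $\Wh(L_1)$ is the link associated to the tower in Theorem~\ref{thm:A}(2) with one first stage self-plumbing, but now with no condition on signs.

A knot $K$ is \emph{homotopy ribbon} if it has a flat slice disc $\Delta$ such that $\pi_1(S^3\sm K)\to\pi_1(D^4\sm\Delta)$ is onto. Cha and Powell exhibited a slice knot, a band sum of $\Wh(L_1)$ with the ribbon knot $8_8$, and asked whether it is homotopy ribbon \cite[Question~1.3]{CP}. They pointed out that a free slicing would answer this. The answer is yes.

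\begin{corollaryalpha}\label{cor:D}
Let $R$ be a ribbon knot. Any knot obtained from the split union $\Wh(L_k)\sqcup R$ by $k+2$ band sums is homotopy ribbon.
\end{corollaryalpha}

\subsection{The proofs, and what remains open}

There are two ingredients. The first, Theorem~\ref{thm:null}, embeds immersed discs which have geometrically dual spheres, provided that the discs and spheres together are $\pi_1$-null. Its method, the use of $\pi_1$-null dual capped surfaces, is due to Freedman and Quinn \cite[Chapter~6]{FQ} (see also \cite{Kru}). Capped surfaces serve similarly as a source of disjoint dual spheres in~\cite{PRT}. We give a full proof because we need discs in the given manifold, and not only up to $s$-cobordism.

The second, Proposition~\ref{prop:three}, is the main new step. In a suitable tower of height~2, \emph{three} parallel copies of the attaching circle bound disjoint $\pi_1$-null discs. One disc can then be embedded, while the other two form its dual sphere. The proof combines Milnor's relations~\cite{Mil} with cutting the tower open along its top plumbings, in the spirit of the relative slice problem of Freedman and Lin~\cite{FL}.

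The statement one would most like is that the minimal height is exactly~3. We have neither proved nor disproved it.

\begin{question}
Does every Casson tower of height 3 contain a flat disc bounded by its attaching circle?
\end{question}

We do not know the answer even when the two self-plumbings in Theorem~\ref{thm:A}(2) have the same sign. Remark~\ref{rem:limits} explains where the argument stops.

\subsubsection*{Organisation of the paper}
Section~\ref{sec:prelim} fixes definitions and records the results we quote. Sections~\ref{sec:null} and~\ref{sec:three} establish the two ingredients. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:towers}, and Theorem~\ref{thm:C} and Corollary~\ref{cor:D} in Section~\ref{sec:links}.

\section{Preliminary definitions}\label{sec:prelim}

The 4-manifolds we start with are compact, connected, oriented and smooth, and immersions are generic. Flat means topologically locally flat. We write $\nu$ for a regular neighbourhood. A subset of $M$ is \emph{$\pi_1$-null} if every loop in it is null-homotopic in~$M$.

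\subsection{Casson towers}

We use the conventions of \cite[Section~2]{CP}. A \emph{plumbed handle} $P$ is obtained from $D^2\times D^2$ by self-plumbings. Each identifies two bidiscs $D^+\times D^2$ and $D^-\times D^2$ by a map exchanging the factors. The \emph{core} is the image of $D^2\times0$, the \emph{attaching circle} $C(P)$ is its boundary, and $\partial_-P=\partial D^2\times D^2$. The \emph{preferred framing} of $C(P)$ is the one whose push-off bounds a disc having algebraic intersection zero with the core. A neighbourhood of any properly immersed disc is a plumbed handle, so such a disc has a preferred boundary framing. This equals the framing given by the normal bundle when the signed count of double points is zero.

Each double point has a \emph{double point loop} on the core. Based on the core, it defines an element of $\pi_1(P)$ up to inversion. It is pushed off to a framed circle in $\partial P\sm\partial_-P$. Any push-off will do: two of them differ by meridians of the core, and so are related by a diffeomorphism which rotates normal discs and fixes~$\partial_-P$.

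A \emph{Casson tower} of height 1 is a plumbed handle. One of height $n+1$ is obtained by attaching a tower of height $n$ along each double point loop of a plumbed handle, matching framings. A tower is homotopy equivalent to a wedge of circles, given by its top stage double point loops. It is a boundary connected sum, along attaching regions, of towers with one first stage self-plumbing each. We allow handles without self-plumbings.

\begin{theorem}[Freedman \cite{F82}]\label{thm:freedman}
In a Casson tower of height~$6$, the attaching circle bounds a flat disc inducing the preferred framing.
\end{theorem}

We use two surfaces in a plumbed handle. A curve on a framed surface carries the framing induced by the surface.

\begin{lemma}\label{lem:surfaces}
Let $P$ be a plumbed handle with one self-plumbing, and let $a$ be its framed double point loop. There are framed embedded genus one surfaces $\Sigma$ and $F$ in $P$, each with framed boundary $C(P)$, as follows.
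\begin{enumerate}
\item \textup{(Ray \cite[Proposition~3.1]{Ray}; see \cite[Proposition~4.1]{CP}.)} The two curves of a symplectic basis $\alpha,\beta$ of $\Sigma$ are joined to two parallel copies of $a$ by framed annuli, whose interiors are disjoint from $\Sigma$ and from each other.
\item \textup{(\cite[Lemma~4.7]{CP}.)} $F$ has a symplectic basis $b,c$ such that $b$ is joined to $a$ by a framed annulus $N$, and $c$ bounds an embedded disc $E_c$ of relative Euler number $\pm1$. The interiors of $N$ and $E_c$ are disjoint from $F$ and from each other.
\end{enumerate}
\end{lemma}

The surface $F$ is the core with its double point resolved, and $c$ is the vanishing cycle.

\subsection{Operations on surfaces}

The following are standard \cite[Chapters~1 and~2]{FQ}.

\emph{Finger moves.} Let $m$ and $m'$ be meridians of components of an immersed surface, possibly the same one. A finger move between these components, along an arc representing $v$, changes the fundamental group of the complement by adding the relation $[m,vm'v^{-1}]=1$~\cite{Cas}. Hence if $\cM$ is the normal closure of the meridians of some components, any given element of $[\cM,\cM]$ can be killed by finitely many finger moves among those components.

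\emph{Tubing.} Suppose that a framed sphere $S$ meets a surface $A$ in one point. An intersection of a sheet with $A$ is removed by tubing the sheet, along an arc in $A$, into a parallel copy of~$S$. Normal framings are preserved.

\emph{Local kinks.} Adding a local double point changes the normal Euler number by~$\pm2$. So an immersed sphere of homological self-intersection zero can be made framed, and its signed count of double points is then zero.

\emph{Contraction and push-off.} A \emph{capped torus} is a framed embedded torus, the \emph{body}, with framed immersed discs, the \emph{caps}, attached along a symplectic basis. The interiors of the caps miss the body. Any neighbourhood of a capped torus contains a framed immersed sphere homologous to the body, its \emph{contraction}. Surfaces which cross the caps can be \emph{pushed off} the contraction by a regular homotopy supported near the caps \cite[Section~2.3]{FQ}. They may acquire new intersections with each other. Their intersections with the body become their only intersections with the contraction.

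\section{Obtaining a disc from a null pair}\label{sec:null}

\begin{definition}
A \emph{null pair} $(A,S)$ in a 4-manifold $M$ consists of pairwise disjoint properly immersed discs $A_i$ and framed immersed spheres $S_i$, such that $A_i$ meets $S_i$ in one point, $A_i\cap S_j=\emptyset$ for $i\neq j$, and $A\cup S$ is $\pi_1$-null.
\end{definition}

\begin{theorem}\label{thm:null}
If $(A,S)$ is a null pair in $M$, then the circles $\partial A_i$ bound disjoint flat discs in $M$ inducing the preferred framings of the~$A_i$.
\end{theorem}

The next lemma is the inductive step. Its discs are allowed to cross the caps. Pushing them off a contraction creates double points, but only with group elements from a finite set that is known in advance.

\begin{lemma}\label{lem:step}
Let $W_1,\dots,W_p$ be framed properly immersed discs with disjoint boundaries in a $4$-manifold~$X$. Let $\tau_1,\dots,\tau_p$ be capped tori, whose bodies are disjoint from each other and from the interiors of all caps. Suppose that $W_i$ meets the body of $\tau_j$ in $\delta_{ij}$ points, and that $\bigcup\tau_j$ is $\pi_1$-null. Then there is a null pair $(W',S')$ in $X$ with $\partial W'_i=\partial W_i$, whose preferred framings are the given framings of the~$W_i$.
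\end{lemma}

\begin{proof}
Let $R$ be a regular neighbourhood of $\bigcup\tau_j$. Each component of $R$ lifts homeomorphically to the universal cover of~$X$. Fix a lift $\widetilde W_i$ of each disc, and let $\widehat W_i$ be its union with the lifted components of $R$ which it meets. These sets are compact, so
\[
\Lambda=\{(i,j,\gamma) : \gamma\in\pi_1(X),\ \widehat W_i\cap\gamma\widehat W_j\neq\emptyset\}
\]
is finite. A double point of $W=\bigcup W_i$, with its two sheets ordered, has \emph{type} $(i,j,\gamma)$ if it lifts to an intersection of $\widetilde W_i$ with~$\gamma\widetilde W_j$. A homotopy of $W$ supported in $R$ keeps $\widetilde W_i$ inside~$\widehat W_i$. After any such homotopy, therefore, all types still lie in~$\Lambda$.

In $R$, take one parallel copy of $\tau_j$ for each $(i,j,\gamma)\in\Lambda$, and one further copy for each~$j$. Their bodies are disjoint from each other and from all the caps. Treat these copies one at a time. Contract the current copy, and push off the contraction both $W$ and the caps of the copies not yet treated. Each step takes place in a neighbourhood of the current copy thin enough to miss the other bodies and the spheres already built. We obtain pairwise disjoint framed spheres $S_{(i,j,\gamma)}$ and $S'_j$ in~$R$. Each of them meets the modified $W$ in exactly one point, which lies on~$W_j$.

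Now order the sheets at each double point of~$W$. If its type is $(i,j,\gamma)$, remove it by tubing the first sheet, along an arc in $W_j$, into a parallel copy of~$S_{(i,j,\gamma)}$. Use disjoint arcs which avoid the other double points and the other spheres. Call the resulting discs~$W'_i$.

Every double point of $W'$ arises among the copies of a single sphere $S_{(i,j,\gamma)}$, and all these copies belong to~$W'_i$. So the $W'_i$ are disjoint. In the lift of $W'_i$, all these copies are parallel to the same lift of $S_{(i,j,\gamma)}$, namely the one meeting~$\gamma\widetilde W_j$. Distinct lifts of this sphere are disjoint, since it lies in~$R$. Hence every double point of $W'_i$ lifts to a double point of the lifted disc, that is, $W'_i$ is $\pi_1$-null. The spheres $S'_j$ are disjoint and $\pi_1$-null, and $S'_j$ meets $W'$ only at one point of~$W'_j$. Thus $(W',S')$ is a null pair.

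Finally, $W'_i$ has the same normal framing as~$W_i$. The spheres are framed and homologous to framed embedded tori, so they have homological self-intersection zero. Their copies therefore contribute zero to the signed count of double points of $W'_i$, and the normal framing is the preferred one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:null}]
Let $X$ be the exterior of~$A$. The meridian of $A_i$ bounds a punctured copy of $S_i$ in $X$, so $\pi_1(X)\cong\pi_1(M)$.

The loop at each double point $q$ of $A$ bounds an immersed disc $W_q$ in~$M$. Boundary twisting \cite[Section~1.3]{FQ} gives $W_q$ the framing required for the next stage of a Casson tower. Tubing into copies of $S$ then makes its interior disjoint from $A$, without changing the framing.

Near $q$ the two sheets of $A$ are the coordinate planes of~$\mathbb C^2$. For small $\epsilon$, the Clifford torus $\{|z|=|w|=\epsilon\}$ meets $W_q$ once and misses the other discs. Its two basis curves bound meridian discs of~$A$. Tube these into copies of $S$, using tubes thinner than $\epsilon$, and take the neighbourhood of $A$ defining $X$ thinner still. This gives capped tori $\tau_q$ in~$X$. They lie in a regular neighbourhood of $A\cup S$, so their union is $\pi_1$-null in $M$, and hence in~$X$.

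Lemma~\ref{lem:step} now gives a null pair $(W',S')$ in $X$ such that $\nu A\cup\nu W'$ is a disjoint union of Casson towers of height~2. Repeat the argument with $(W',S')$ and $X$ in place of $(A,S)$ and~$M$. After five steps in all, we have disjoint towers of height~6 with first stages~$\nu A_i$. Apply Theorem~\ref{thm:freedman}.
\end{proof}

\section{Three parallel discs in a tower of height two}\label{sec:three}

In this section the second stage handles may be attached with arbitrary framings. We call the result a \emph{twisted} tower. Like an ordinary tower, it is homotopy equivalent to a wedge of circles. So every immersed disc bounded by its attaching circle has the same preferred framing.

\begin{proposition}\label{prop:three}
Let $T$ be a twisted Casson tower of height~$2$ and let $\psi\colon\pi_1(T)\to\pi$ be a homomorphism. Suppose that for each second stage handle $Q$ there is $g_Q\in\pi$ such that $\psi$ sends every double point loop of $Q$ to $1$, $g_Q$ or~$g_Q^{-1}$. Then three parallel copies of $C(T)$, taken with the preferred framing, bound pairwise disjoint immersed discs $\Delta^1,\Delta^2,\Delta^3$ in $T$, such that $\psi$ is trivial on every loop in each of them.
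\end{proposition}

\subsection{Cutting the tower open}

Taking boundary connected sums of towers, and of the three discs, reduces us to the case $T=P\cup Q$, where the first stage $P$ has one self-plumbing. Then $\psi$ factors through a homomorphism $\varphi\colon\pi_1(T)\to\Z$ sending each double point loop of $Q$ to $0$ or~$\pm1$. It suffices to treat~$\varphi$.

Undo those self-plumbings of $Q$ on whose loops $\varphi$ is nonzero, and index them by~$j$. This gives a manifold $B=P\cup Q_0$ containing bidiscs $H_j^\pm=D_j^\pm\times D^2$. Let $B_1$ be the closure of $B\sm\bigcup H_j^+$. We recover $T$ from $B_1$ by the gluings
\begin{equation}\label{eq:glue}
\partial D_j^+\times D^2\ \cong\ D_j^-\times\partial D^2,
\end{equation}
which exchange the factors. Let $\Theta\subset T$ be the union of the glued solid tori, cooriented into the~$H_j^-$. Choose the labels $\pm$ for each $j$ so that $\varphi$ is the intersection number with~$\Theta$.

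Let $Y$ be the closure of $\partial B\sm(\partial_-T\cup\bigcup H_j^\pm)$, a connected 3-manifold. It contains the following curves:
\begin{itemize}
\item the meridian $m$ and the preferred longitude $\lambda$ of $C(T)$;
\item a fibre $\ell=\mathrm{pt}\times\partial D^2$ of $Q_0$;
\item the circles $u_j=\partial D_j^+\times\mathrm{pt}$ and $d_j=\partial D_j^-\times\mathrm{pt}$.
\end{itemize}
Let $\cM$, $\cL$, $\cU$ and $\cD$ be the normal closures in $\pi_1(Y)$ of $m$, of $\ell$, of all the $u_j$, and of all the $d_j$, respectively.

\begin{lemma}\label{lem:word}
We have $\cL\subset[\cM,\cM]$. Moreover $\lambda=\delta\eta$ for some $\delta\in[\cD,\cD]$ and $\eta\in[\cU\cL,\cM]$.
\end{lemma}

\begin{proof}
In the standard Kirby diagram of $P$, the attaching circle and the dotted circle form a Whitehead link. The double point loop is a meridian $x$ of the dotted circle, so it is isotopic to the core of the surgery solid torus. Thus $Y\cap P$ is the exterior of the Whitehead link, and $\ell$ is the longitude of the dotted circle. Let $G$ be the link group, and let $\cX_0$ and $\cM_0$ be the normal closures of $x$ and $m$ in~$G$. The link has two bridges, so $G$ is generated by one meridian of each component, and $[G,G]=[\cX_0,\cM_0]$.

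The attaching circle bounds the standard genus one Seifert surface of a Whitehead double, disjoint from the dotted circle. Hence $\lambda$ is the commutator of two basis curves. Both lie in $\cX_0$, since they have linking number zero with the attaching circle, which is unknotted. The curve around the clasp also has linking number zero with the dotted circle, so it lies in~$[G,G]$. Therefore $\lambda\in[\cX_0,[\cX_0,\cM_0]]$. By symmetry $\ell\in[\cM_0,[\cM_0,\cX_0]]\subset[\cM_0,\cM_0]$, which proves the first claim.

The rest of $Y$ is the product of a disc with holes and a circle, with the boundary tori of the remaining self-plumbings glued in pairs. Up to a power of $\ell$, the curve $x$ is the outer boundary of this disc with holes. So it is a product of conjugates of the boundaries of the holes. Each of these is a $u_j$, or a $d_j$, or is glued to a fibre. Thus $x\in\cU\cL\cD$, and
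\[
\lambda\in[\cU\cL\cD,[\cU\cL\cD,\cM]].
\]
Modulo $[\cU\cL,\cM]$, the subgroup $\cU\cL$ centralises $\cM$, and hence also $[\cD,\cM]\subset\cM$. So in this quotient $\lambda$ lies in $[\cD,[\cD,\cM]]\subset[\cD,\cD]$.
\end{proof}

\subsection{Construction of the discs}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
Let $K^1=C(T)$, $K^2$ and $K^3$ be the parallel copies, lying in the interior of~$\partial_-T$. Each is homotopic to $\lambda$ in the complement of the other two.

Let $E_j=0\times D^2\subset H_j^-$ be the cocore, and let $E=\bigcup E_j$. The curve $d_j$ is a meridian of~$E_j$. We will modify $E$ by finger moves in~$B_1$. Throughout, $H$ denotes a regular neighbourhood of the current $E$, agreeing with $\bigcup H_j^-$ near~$\partial B$. Note that $H$ may become connected.

\smallskip\noindent\textbf{Step 1.} \emph{Find disjoint discs $\Delta^1,\Delta^2$ in $B\sm H$.}

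Let $\Delta^1$ be the core of~$P$. In $B\sm(\Delta^1\cup H)$ the curve $u_j$ bounds a disc $D_j^+\times\mathrm{pt}$, and $\ell$ bounds a fibre disc of~$Q_0$. So $\eta$ is trivial there. Perform finger moves among the $E_j$, in $B_1\sm\Delta^1$, to kill~$\delta$. Now $\lambda$ is trivial, so $K^2$ bounds an immersed disc $\Delta^2$ in $B\sm(\Delta^1\cup H)$. By transversality to the cocore of $H_j^+$, we may assume that $\Delta^2$ meets $H_j^+$ in finitely many sheets $D_j^+\times\{y\}$.

\smallskip\noindent\textbf{Step 2.} \emph{Transfer the discs to a part $V$ of $T$ on which $\varphi$ vanishes.}

First perform more finger moves among the $E_j$, in $B_1\sm(\Delta^1\cup\Delta^2)$, so that
\begin{equation}\label{eq:delta}
\delta=1\quad\text{in }\pi_1\bigl(B_1\sm(\Delta^1\cup\Delta^2\cup H)\bigr).
\end{equation}
From now on $H$ is fixed. Let $Z$ be the frontier of $H$ in $B_1$, regarded as a hypersurface in $T$, and put $V=T\sm Z$. In $T$, the region $H$ is bounded by $Z$ and~$\Theta$. A loop in $V$ can enter and leave $H$ only through $\Theta$, so its intersection number with $\Theta$ is zero. Hence $\varphi$ vanishes on~$\pi_1(V)$.

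Under \eqref{eq:glue}, the boundary of a sheet $D_j^+\times\{y\}$ of $\Delta^2$ becomes the boundary of a parallel copy of $E_j$ in~$H$. Replace each sheet by that parallel copy. The result is an immersed disc in $V$, still called~$\Delta^2$. It is disjoint from $\Delta^1$, which enters neither $H$ nor the~$H_j^+$.

\smallskip\noindent\textbf{Step 3.} \emph{Find $\Delta^3$ in $V$.}

Put $\Gamma=\pi_1(V\sm(\Delta^1\cup\Delta^2))$. The interior of $Y$ gives a homomorphism $\pi_1(Y)\to\Gamma$, which kills $\delta$ by~\eqref{eq:delta}. We claim that each $u_j$ maps into the normal closure of~$\ell$.

To see this, let $Z'$ be a copy of $Z$ pushed slightly into~$H$. It lies in $V$ and misses the discs. Its boundary tori are attached by \eqref{eq:glue} to the tori $\partial D_j^+\times\partial D^2$ of~$Y$. The manifold $Z'$ consists of circle bundles over the discs $E_j$, with a hole at each preimage of a double point, glued in pairs so that the boundary of each hole becomes a fibre. Under \eqref{eq:glue}, the fibre over $E_j$ corresponds to $\ell$, and a push-off of $\partial E_j$ corresponds to~$u_j$. This push-off is a product of conjugates of boundaries of holes and of fibres. The claim follows.

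Let $\cM_1$ and $\cM_2$ be the normal closures in $\Gamma$ of the meridians of $\Delta^1$ and $\Delta^2$, and put $\mathcal N=\cM_1\cM_2$. The curve $m$ maps into~$\mathcal N$. By the claim and Lemma~\ref{lem:word}, $\cU\cL$ maps into~$[\mathcal N,\mathcal N]$. Therefore, in~$\Gamma$,
\begin{equation}\label{eq:gamma3}
\lambda=\eta\in[[\mathcal N,\mathcal N],\mathcal N]\subset[\cM_1,\cM_1]\,[\cM_2,\cM_2].
\end{equation}
The inclusion holds because in any triple commutator of the normal subgroups $\cM_1$ and $\cM_2$, one of them occurs twice.

So finitely many finger moves of $\Delta^1$ with itself and of $\Delta^2$ with itself, performed in $V$, kill~$\lambda$. The two discs remain disjoint, and $K^3$ now bounds an immersed disc $\Delta^3$ in $V\sm(\Delta^1\cup\Delta^2)$. All three discs lie in $V$, where $\varphi$ vanishes.
\end{proof}

\begin{remark}\label{rem:limits}
The proof has two limitations. For a fourth disc, $\mathcal N$ would be a product of three normal subgroups, and the analogue of the inclusion in \eqref{eq:gamma3} is not available. If $Q$ had double point loops with two unrelated images $g$ and $g'$, the finger moves between the corresponding cocores would create loops in $V$ with image~$g^{-1}g'$. We do not claim that either limitation is necessary.
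\end{remark}

\section{Casson towers of height three}\label{sec:towers}

\subsection{One group element in each top stage handle}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Lemma~\ref{lem:surfaces}(1) and take boundary connected sums. We obtain a framed surface $\Sigma$ in the first stages of $T$, bounded by~$C(T)$. It has a pair of basis curves $\alpha_i,\beta_i$ for each first stage double point loop~$a_i$. Let $M$ be the exterior of $\Sigma$ in~$W$. It contains~$W'$.

Let $T^i\subset W'$ be the tower of height 2 attached along~$a_i$. Apply Proposition~\ref{prop:three} to the inclusion induced map $\pi_1(T^i)\to\pi_1(W')$. Three parallel copies of $a_i$ then bound disjoint discs $\Delta_i^1,\Delta_i^2,\Delta_i^3$ in $T^i$, each $\pi_1$-null in~$M$. Let $A_i$ be the union of $\Delta_i^1$ and the annulus from $\alpha_i$ to~$a_i$. Its preferred framing is the framing of $\alpha_i$ induced by~$\Sigma$.

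To build a dual sphere, take the torus given by the normal circle bundle of $\Sigma$ over $\beta_i$, at a radius which places it inside~$M$. It meets $A_i$ in one point, lying over $\alpha_i\cap\beta_i$. Cut this torus open along the circle where it meets the annulus from $\beta_i$ to~$a_i$. To the two new boundary circles attach parallel copies of that annulus, and cap them with $\Delta_i^2$ and~$\Delta_i^3$. The result is an immersed sphere~$S_i$. Since $H_2(T^i)=0$, it is homologous to the torus, so we can make it framed with local kinks.

The three discs are disjoint, so $S_i$ meets $A_i$ in just the one point. Every other double point of $A_i\cup S_i$ is a local kink or a self-intersection of one of the three discs. Hence $A_i\cup S_i$ is $\pi_1$-null in~$M$. These unions are disjoint for different $i$, so $(A,S)$ is a null pair.

By Theorem~\ref{thm:null}, the curves $\alpha_i$ bound disjoint flat discs in $M$ with the framings induced by~$\Sigma$. Surgery on $\Sigma$ along these discs gives disjoint flat discs with framed boundary~$C(T)$.
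\end{proof}

\subsection{Two double points in a top stage handle}

Here we apply Proposition~\ref{prop:three} to a dual sphere rather than to the upper stages of the tower. The dual comes from the next lemma.

\begin{lemma}\label{lem:dual}
In the notation of Lemma~\ref{lem:surfaces}\textup{(2)}, $P\sm F$ contains an immersed sphere $\rho$ of homological self-intersection zero, which has exactly one double point and meets $N$ in exactly one point. There is an annulus $\Omega$ from a double point loop on $\rho$ to a small meridian of $F$, disjoint from $N$ and otherwise disjoint from~$\rho$.
\end{lemma}

\begin{proof}
The normal circle bundle of $F$ over $c$ is a torus $c\times S^1$ meeting $N$ once. Trim $E_c$ so that its boundary lies on this torus. Its relative Euler number is $\pm1$, so the vector field along $\partial E_c$ tangent to the $S^1$ factor extends to a normal field $\sigma$ on $E_c$ with exactly one zero. The push-offs of $E_c$ by $\sigma$ and by $-\sigma$ are embedded, and they meet only at that zero. Let $\rho$ be obtained from the torus by replacing a thin neighbourhood of $\partial E_c$ with these two push-offs. It is homologous to the torus.

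Choose an arc $e$ in $E_c$ from the zero of $\sigma$ to the boundary, ending over a point $y\in c\sm b$. The two push-offs of $e$, together with the long arc of $\{y\}\times S^1$, form a double point loop. The vectors $t\sigma$ over $e$, for $|t|\le1$, sweep out a triangle. Let $\Omega$ be the union of this triangle with the annulus running radially inwards from~$\{y\}\times S^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By taking boundary connected sums, we may assume that the first stage has one self-plumbing. In case~(1), apply Theorem~\ref{thm:B} with $W=T$, taking $g_Q$ to be the double point loop of~$Q$.

In case (2), the three stages are plumbed handles $P_1$, $P_2$ and~$P_3$. For $n=1,2$, let $F_n$, $N_n$, $\rho_n$ and $\Omega_n$ be given by Lemma~\ref{lem:dual} in~$P_n$. Let $G=N_1\cup F_2$, a genus one surface with boundary on $F_1$, and let $M$ be the exterior of $F_1\cup G$ in~$T$. Let $A$ be the union of $N_2$ and the core of~$P_3$. This is a disc in $M$ with two double points of opposite signs. Its normal framing is therefore its preferred framing, which is the framing induced by~$F_2$.

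The sphere $\rho_1$ meets $G$ once. Extend $\Omega_2$ by a thin tube along an arc in $G$ which misses $N_2$ and ends at $\rho_1\cap G$. Cap the tube with $\rho_1$ minus a disc. We obtain a disc $\Xi$ in $M$, with one double point, bounded by the double point loop of~$\rho_2$. Its interior misses $\rho_2$ and~$A$.

A regular neighbourhood of $\rho_2\cup\Xi$ is thus a twisted tower $T'$ of height~2, with one self-plumbing in each stage, together with a 2-handle attached along~$C(T')$. The 2-handle has the preferred framing, since $\rho_2\cdot\rho_2=0$. We may choose it so that $A$ meets the neighbourhood exactly in its cocore.

Apply Proposition~\ref{prop:three} to $T'$, with $\psi$ the identity. Cap the three discs with parallel copies of the core of the 2-handle, and add local kinks. This gives disjoint framed $\pi_1$-null spheres $s^1,s^2,s^3$ in $M$, each meeting $A$ once.

Remove one double point of $A$ by tubing into $s^1$, and the other by tubing into~$s^2$. The only double points of the resulting disc $A'$ are those of $s^1$ and~$s^2$. So $A'$ is $\pi_1$-null and has signed count zero, and its preferred framing is still that of~$A$. Moreover $(A',s^3)$ is a null pair. Theorem~\ref{thm:null} gives a framed flat disc along which we surger~$G$. This turns $G$ into a framed flat disc, along which we surger~$F_1$. The result is the required disc.
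\end{proof}

\section{Slice links and knots}\label{sec:links}

If the two double points in the last proof have the same sign, tubing them away changes the preferred framing. Correcting it requires further copies of a dual sphere, and these would intersect~$s^3$. For slicing links such intersections are harmless, by the following theorem.

\begin{theorem}[{Freedman-Quinn \cite[Theorem~6.1]{FQ}}]\label{thm:FQ}
Let $r$ and $s$ be framed immersed spheres in a $4$-manifold $X$, with a distinguished intersection point. Suppose that all other intersections and self-intersections cancel algebraically over $\Z[\pi_1(X)]$, and that $r\cup s$ is $\pi_1$-null. Then $X$ is topologically $s$-cobordant, relative to its boundary, to a manifold in which the classes of $r$ and $s$ are represented by framed flat spheres meeting transversely in one point.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
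Let $T$ be a Casson tower of height 2 with $k$ self-plumbings in the first stage and one in each second stage handle. Let $P$ be a plumbed handle with two self-plumbings. Form $X$ by attaching $T$ and $P$ to $D^4$ along the two components of a zero framed Hopf link.

We recall the standard Kirby diagram of $X$ (see \cite[Section~6.1]{CP} and \cite[Chapter~12]{FQ}). It consists of the zero framed Hopf link and $k+2$ dotted circles. Of these, $k$ are twice iterated Whitehead doubles of parallel meridians of one component, and two are Whitehead doubles of parallel meridians of the other. Zero surgery on the Hopf link yields $S^3$, in which the two meridians again form a zero framed Hopf link. So $\partial X$ is zero surgery on $\Wh(L_k)$, and every choice of clasp signs arises from a choice of plumbing signs. The meridians of this link freely generate $\pi=\pi_1(X)$.

Let $s$ and $r$ be the spheres formed by the first stage core of $T$ and the core of $P$, together with the standard discs in~$D^4$. They meet in one point, have homological self-intersection zero, and form a basis of the free $\Z[\pi]$-module~$\pi_2(X)$.

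Apply Proposition~\ref{prop:three} to $T$, with $\psi$ the identity. Cap the three discs with parallel discs in $D^4$, and add local kinks. We obtain disjoint framed $\pi_1$-null spheres $s^1,s^2,s^3$, each meeting $r$ once. They are homotopic to $s$, because $\pi_2(T)=0$.

Make $r$ framed by adding local kinks in a small ball around $r\cap s^3$. Remove the two original double points of $r$ by tubing into $s^1$ and $s^2$ respectively, along arcs outside that ball. Remove the local kinks by tubing, inside the ball, into parallel copies of~$s^3$. Call the resulting framed sphere~$r'$.

The double points of $r'\cup s^3$ fall into three disjoint regions: $\nu s^1$, $\nu s^2$, and the union of $\nu s^3$ with the small ball. Each region is $\pi_1$-null, and the sheets carrying its double points form a connected subset of the domain $S^2\vee S^2$. Hence $r'\cup s^3$ is $\pi_1$-null. Apart from the distinguished point, all signed counts of intersections are zero. By $\pi_1$-nullity, the intersections then cancel over~$\Z[\pi]$.

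Apply Theorem~\ref{thm:FQ} to $r'$ and~$s^3$. The embedded spheres have a neighbourhood which is a punctured $S^2\times S^2$. Replace it with a 4-ball. We obtain a manifold $X'$ with $\partial X'=\partial X$, with $\pi_1(X')$ freely generated by the meridians, and with Euler characteristic $1-(k+2)$.

Attach 2-handles to $X'$ along the meridians, so as to undo the zero surgery. The result is simply connected, with boundary $S^3$ and Euler characteristic~1. It is therefore contractible, and homeomorphic to $D^4$ by~\cite{F82}. The cocores of the 2-handles are slice discs for $\Wh(L_k)$ with exterior~$X'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Put $J=\Wh(L_k)\sqcup R$, and let $K$ be the knot. Theorem~\ref{thm:C} and a ribbon disc for $R$ give slice discs for $J$, in a smaller 4-ball, such that $\pi_1(S^3\sm J)$ surjects onto the fundamental group of their complement.

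In the collar between the two balls, the bands give a planar cobordism from $K$ to $J$ whose only critical points are saddles. Its exterior is built from the exterior of $K$ by attaching 2-handles, so $\pi_1(S^3\sm K)$ surjects onto its fundamental group. The union of the cobordism and the discs is a slice disc $\Delta$ for~$K$. By the Seifert-Van Kampen theorem, $\pi_1(S^3\sm K)\to\pi_1(D^4\sm\Delta)$ is onto.
\end{proof}

\end{document}
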